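\documentclass[10pt]{amsart}
\usepackage[hidelinks]{hyperref}
\usepackage{amsmath,amssymb,enumitem}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{question}[theorem]{Question}
\newtheorem{thmA}{Theorem}
\renewcommand{\thethmA}{\Alph{thmA}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\bA}{\mathbb A}
\newcommand{\bB}{\mathbb B}
\newcommand{\bC}{\mathbb C}
\newcommand{\bD}{\mathbb D}
\newcommand{\bE}{\mathbb E}
\newcommand{\bF}{\mathbb F}
\newcommand{\bK}{\mathbb K}
\newcommand{\bL}{\mathbb L}
\newcommand{\bM}{\mathbb M}
\newcommand{\bS}{\mathbb S}
\newcommand{\bU}{\mathbb U}
\newcommand{\cO}{\mathcal O}
\newcommand{\co}{\mathfrak o}
\newcommand{\tp}{\mathrm{tp}}
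\newcommand{\convex}{\mathrm{convex}}
\newcommand{\gen}[1]{\langle #1\rangle}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\val}{\mathbf v}

\title[Factors of wim-constructible extensions]{Factors of Wim-Constructible Extensions and Prime $\lambda$-Spherically Complete Extensions of o-minimal Fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $T$ be a complete o-minimal theory of fields. Freni proved that a model of $T_\convex$ has, for each uncountable $\lambda$, a unique $\lambda$-spherically complete extension among those obtained by successively adjoining $\lambda$-bounded weakly immediate (wim) elements. He asked whether such \emph{wim-constructible} extensions are closed under factors.

We prove, with no growth hypothesis on $T$, that both factors determined by a finitely generated intermediate field are wim-constructible. For $\lambda=\aleph_1$ we prove that every intermediate field is $\lambda$-bounded wim-constructible, provided there is no monotone sequence of length $\omega_2$. In that case the completion is unique among \emph{all} prime $\aleph_1$-spherically complete extensions.

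Some restrictions are necessary. For every $T$ and every $\lambda$ some model has two non-isomorphic prime $\lambda$-spherically complete extensions. For every exponential $T$, an extension of countable dimension can fail to be wim-constructible over a wim-constructible subfield of codimension one.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Motivation}
By Kaplansky's theorem \cite{Kap}, a valued field of equicharacteristic $0$ has a unique spherically complete immediate extension. The same holds for elementary extensions of o-minimal fields with a $T$-convex valuation when $T$ is power-bounded \cite[Cor.~1.12]{Kaplan}. When $T$ defines an exponential there are no spherically complete models \cite{KKS}.

Freni \cite[Thm.~B]{F1} found a substitute that works for every $T$. A model $\bE$ has a unique extension $\bS_\lambda(\bE)$ that is both $\lambda$-spherically complete and $\lambda$-bounded wim-constructible. This \emph{$T$-$\lambda$-spherical completion} is \emph{prime}: it embeds over $\bE$ in every $\lambda$-spherically complete elementary extension.

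Uniqueness is proved there among extensions that admit a suitable well-ordered basis. One would like to know that primeness alone determines the completion. Every prime extension embeds in $\bS_\lambda(\bE)$, so this is a problem about subfields. Given $\bE\subseteq\bK\subseteq\bF$ with $\bF$ wim-constructible over $\bE$, Freni asks \cite[Question~3.32]{F1}:
\begin{enumerate}
\item Is $\bK$ wim-constructible over $\bE$?
\item Is $\bF$ wim-constructible over $\bK$?
\end{enumerate}
He also asks the weaker questions (1w) and (2w), in which the other factor is assumed to be wim-constructible.

For power-bounded $T$ the wim-constructible extensions are the immediate ones, and all four answers are positive. For exponential $T$ the best results we know concern (1) when $\bK$ has dimension one over $\bE$. The answer is then positive for simply exponential theories \cite[Cor.~5.30]{F1}, and more generally for transserial theories \cite[Thm.~A]{F2}. Both proofs write the elements of $\bF$ as finite nested exponentials of wim elements. By \cite{F2}, such a description holds exactly for the transserial theories.

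\subsection{Setting}
Throughout, $T$ is a complete o-minimal theory expanding the theory of real closed fields. We fix a model $(\bE,\cO_\bE)$ of $T_\convex$, so $\cO_\bE$ is a proper $T$-convex valuation ring of $\bE$ \cite{DL}. We write $\bE\gen{Z}$ for the definable closure of $\bE\cup Z$, and dimension refers to definable closure.

An element $x\notin\bK$ is \emph{wim} over $\bK$ if $\val(x-\bK)$ has no maximum. It is \emph{$\lambda$-bounded} if this set has cofinality $<\lambda$. We say that $\bF$ is \emph{$\lambda$-constructible} over $\bE$ (``$\lambda$-bounded wim-constructible'' in \cite{F1}) if $\bF=\bE\gen{x_j:j<\mu}$, where each $x_j$ is $\lambda$-bounded wim over $\bE\gen{x_i:i<j}$. Here $\lambda$ is an uncountable cardinal. We allow $\lambda=\infty$ when no completion is involved, and then say \emph{constructible}.

\subsection{Main results}
The first result holds for every $T$ and every $\lambda$.

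\begin{thmA}[\ref{thm:finite}, \ref{cor:finite}]\label{A}
Let $\bF$ be $\lambda$-constructible over $\bE$ and let $\bar a$ be a finite tuple in $\bF$. Then $\bE\gen{\bar a}$ is $\lambda$-constructible over $\bE$, and $\bF$ is $\lambda$-constructible over $\bE\gen{\bar a}$.

Consequently, every intermediate field of countable dimension is $\lambda$-constructible over $\bE$. Moreover, $\bS_\lambda(\bE)$ is the $T$-$\lambda$-spherical completion of each of its finitely generated subextensions.
\end{thmA}

The second result removes constructibility from the uniqueness statement.

\begin{thmA}[\ref{thm:sub}, \ref{cor:prime}]\label{B}
Let $\lambda=\aleph_1$ and $T$ be arbitrary, or let $\lambda$ be regular and $T$ be power-bounded. Let $\bE\subseteq\bK\subseteq\bF$ with $\bF$ $\lambda$-constructible over $\bE$. If $\dim(\bK/\bE)\le\lambda$, or if $\bF$ has no strictly monotone sequence of length $\lambda^+$, then $\bK$ is $\lambda$-constructible over $\bE$.

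Hence, if $\bS_\lambda(\bE)$ has no such sequence, and in particular if $|\bE|+|T|\le\lambda$, every prime $\lambda$-spherically complete extension of $\bE$ is isomorphic to $\bS_\lambda(\bE)$ over $\bE$.
\end{thmA}

The third result shows that neither the finiteness in Theorem~\ref{A} nor the hypothesis on sequences in Theorem~\ref{B} can be dropped.

\begin{thmA}[\ref{thm:upper}, \ref{thm:nonunique}]\label{C}
\leavevmode
\begin{enumerate}
\item Let $T$ be exponential and $\lambda>|\bE|+|T|$. There are $\lambda$-constructible extensions $\bK\subset\bK\gen b$ of $\bE$, of countable dimension, such that $\bK\gen b$ is not constructible over $\bK$. Moreover, $\bS_\lambda(\bE)$ has a non-surjective self-embedding over $\bE$.
\item For every $T$ and every uncountable $\lambda$, some model of $T_\convex$ has two prime $\lambda$-spherically complete extensions that are not isomorphic over it.
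\end{enumerate}
\end{thmA}

Thus questions (2) and (2w) have a positive answer exactly when $T$ is power-bounded. The $\lambda$-bounded version of (1) is false for every $T$. In particular, the uniqueness of the prime extension announced in the introduction of \cite{F1} has to be understood among $\lambda$-constructible extensions, which is how \cite[Thm.~B]{F1} states it. We do not settle the uniqueness of prime extensions of small models when $T$ is exponential and $\lambda>\aleph_1$; see Subsection~\ref{ssec:questions}.

The closest parallel to these results is the work of Freni and Matthews \cite{FM}. They solve the factor problem for \emph{residually} constructible extensions, answering a question of Tressl \cite[Problem~5.12]{Tr}. Their criterion also involves dimension and long monotone sequences, and it served as a model for Theorem~\ref{B}. In their setting one can count dimensions in the residue field. We use estimates on derivatives instead.

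Several other ideas are borrowed. Mean value estimates like those of Lemma~\ref{lem:calculus} appear in \cite{F1} and \cite[Sec.~3]{F2}. Closing a construction under supports comes from the theory of prime models \cite[Ch.~IV]{Sh}. The depth of Section~\ref{sec:prime} is suggested by $\lambda$-freeness in \cite{ADH}. The element $b$ of Theorem~\ref{C} imitates nested transseries \cite{Sch}, and Lemma~\ref{lem:KKS} adapts the recursion of \cite{KKS}.

\subsection{Structure of the paper}
Section~\ref{sec:setup} contains conventions and technical lemmas. Sections~\ref{sec:finite}, \ref{sec:prime} and~\ref{sec:counter} prove Theorems~\ref{A}, \ref{B} and~\ref{C}, respectively.

\section{Set-up}\label{sec:setup}

\subsection{Cuts and weakly immediate types}
Let $\bU$ be a large saturated elementary extension of $\bE$, and let $\cO$ be the convex hull of $\cO_\bE$ in $\bU$. This is a $T$-convex ring; denote its maximal ideal by $\co$ and its valuation by $\val$. We write $a\preceq b$, $a\prec b$, $a\asymp b$ and $a\sim b$ for $\val a\ge\val b$, $\val a>\val b$, $\val a=\val b$ and $a-b\prec a$. These relations are preserved by elementary maps over $\bE$.

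A \emph{model} is a small elementary substructure of $\bU$ containing $\bE$. Any result about $\bE$ can be applied with a larger model as the base. We write $x\equiv_\bK y$ for equality of types in the language of $T$.

For $x\notin\bK$, the \emph{cut} of $x$ over $\bK$ is the set of realizations of $\tp(x/\bK)$ in $\bU$. Its \emph{sides} are $\bK^{<x}$ and $-\bK^{>x}$. We identify an element $f=f(x)$ of $\bK\gen x$ with the corresponding definable function on the cut, and write $f'$ for its derivative. Such a function is monotone and $C^r$ for every $r$. A formula over $\bK$ that holds at $x$ holds on a $\bK$-definable interval around $x$.

An element $c\in\bK$ is a \emph{$\bK$-best approximation} of $x$ if $\val(x-c)=\max\val(x-\bK)$. For $x$ wim over $\bK$ we put
\[\Br(x/\bK)=\{\varepsilon\in\bU:\varepsilon\prec x-c\text{ for all }c\in\bK\}.\]

\begin{fact}[Freni \cite{F1}]\label{fact}
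\leavevmode
\begin{enumerate}
\item If $x$ is wim over $\bK$, then $\val(x-\bK)\subseteq\val\bK$ and the cut of $x$ is $x+\Br(x/\bK)$. The values $\val(x-c)$ with $c\in\bK$ on either fixed side of $x$ are cofinal in $\val(x-\bK)$. Both sides have the cofinality of $\val(x-\bK)$. \textup{(Lemmas 2.5, 2.7, 2.11, 2.12.)}
\item If $\bK\subseteq\bL$ and $\bL$ does not realize $\tp(x/\bK)$, then $x$ is wim over $\bK$ if and only if it is wim over $\bL$, and the cofinalities agree. \textup{(Lemma 3.19.)}
\item If $\bF$ is constructible over $\bE$, then $\bF$ has the same residue field as $\bE$, the field $\bE$ is cofinal in $\bF$, and the valuation ring of $\bF$ is the convex hull of $\cO_\bE$. \textup{(Theorem 3.4, Remark 3.17.)}
\item Up to isomorphism over $\bE$, there is exactly one $\lambda$-spherically complete $\lambda$-constructible extension $\bS_\lambda(\bE)$, and it is prime. \textup{(Theorem B.)}
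\item If $T$ is power-bounded, constructible extensions are immediate. \textup{(Section 4.)}
\end{enumerate}
\end{fact}

By (3), we may place every constructible extension inside $\bU$. We will often use the following observation. If $\bK\gen x$ has the same residue field as $\bK$, then $c\in\bK$ is a $\bK$-best approximation of $x$ if and only if $\val(x-c)\notin\val\bK$.

\begin{definition}
An element $y\notin\bK$ is \emph{wim-generated} over $\bK$ if $\bK\gen y=\bK\gen w$ for some $w$ wim over $\bK$. We call $w$ a \emph{wim coordinate} of $y$ over $\bK$. We say that $y$ is \emph{$\lambda$-bounded} wim-generated if $w$ is $\lambda$-bounded.
\end{definition}

These properties depend only on the isomorphism type of $\bK\gen y$ over $\bK$. Both sides of the cut of $y$ have the same cofinality as those of $w$.

\subsection{Some technical lemmas}

\begin{lemma}\label{lem:max}
Let $g>0$ and $h$ be definable $C^1$ functions on $[a,b]$, with $h$ monotone and $|g'|\le g|h'|$. Put $\varepsilon=|h(b)-h(a)|$. If $\varepsilon\le1/2$, then $\max g\le2\min g$. If $\varepsilon\prec1$, then $\max g\sim\min g$.
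\end{lemma}
\begin{proof}
We have $|g'|\le(\max g)|h'|$, so $\max g-\min g\le\varepsilon\max g$.
\end{proof}

\begin{lemma}\label{lem:calculus}
Let $x$ be wim over $\bK$ and $f\in\bK\gen x$.
\begin{enumerate}
\item If $f\in\Br(x/\bK)$, then $f'\prec1$ throughout the cut of $x$.
\item If $f$ is wim over $\bK$, then $f'(t)\sim f'(x)$ for all $t$ in the cut of $x$.
\item Suppose $f\ne0$ and $\val f\notin\val\bK$, and put $\rho=f/f'$. Then $\rho\in\Br(x/\bK)$ and $\rho'\prec1$. The function $f$ maps $x+\co\rho$ onto $f+\co f$, and $f'(t)\sim f'(x)$ for $t\in x+\co\rho$. Finally,
\[\frac{d^2x/df^2}{dx/df}\sim-\frac1f.\]
\end{enumerate}
\end{lemma}
\begin{proof}
(1) For $r\in\cO_\bE$, the function $t\mapsto t+rf(t)$ maps the cut into itself. A definable self-map $g$ of the cut is increasing, because it is not constant and $g(t)-t$ has constant sign. Hence $1+rf'\ge0$ for all $r\in\cO_\bE$.

(2) We may assume $f''\neq0$. Put $\sigma=f'/f''$. If $\sigma\notin\Br(x/\bK)$, choose $\varepsilon\in\bK^{>0}\setminus\Br(x/\bK)$ with $\varepsilon\prec\sigma$. Then $|f''/f'|\le1/\varepsilon$ on the cut, and Lemma~\ref{lem:max} gives the claim.

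Suppose instead that $\sigma\in\Br(x/\bK)$. Then $\sigma'\prec1$ by (1). Both differences $f(x\pm\sigma)-f(x)$ lie in $\Br(f/\bK)$. Since $f'$ is monotone, one of them has absolute value at least $|\sigma f'|$. So $\sigma f'\in\Br(f/\bK)$, and (1) applied to the wim element $f$ gives $d(\sigma f')/df\prec1$. But $d(\sigma f')/df=\sigma'+1$, a contradiction.

(3) If $\rho\notin\Br(x/\bK)$, choose $\varepsilon\in\bK^{>0}\setminus\Br(x/\bK)$ with $\varepsilon\prec\rho$. Then $|f'/f|\le1/(2\varepsilon)$ on a $\bK$-definable interval around $x$. This interval contains some $c\in\bK$ with $|x-c|<\varepsilon$, and Lemma~\ref{lem:max} gives $f(c)\asymp f(x)$, a contradiction. So $\rho\in\Br(x/\bK)$ and $\rho'\prec1$. In particular $\rho(t)\sim\rho(x)$ for $t\in x+\cO\rho$.

For $t\in x+\co\rho$, Lemma~\ref{lem:max} gives $f(t)\sim f(x)$, and hence $f'(t)\sim f'(x)$. Conversely, an element of $f+\co f$ lies in the cut of $f$, so it is $f(t)$ for some $t$ in the cut of $x$. If $t-x\succeq\rho$, pick $t_1$ between $x$ and $t$ with $t_1-x\asymp\rho$. Between $x$ and $t_1$ we have $f\sim f(x)$ by monotonicity, hence $f'\sim f'(x)$. This gives $f(t_1)-f(x)\asymp\rho f'=f$, which is absurd.

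The last formula follows from $1-ff''/(f')^2=\rho'\prec1$, since its left side equals $-f''/(f')^2$.
\end{proof}

\begin{lemma}\label{lem:shift}
Let $x$ be wim over $\bK$, and let $0\ne\xi\in\Br(x/\bK)$ satisfy $\val\xi\notin\val\bK\gen x$. Then $(x,\xi)\equiv_\bK(x+\xi,\xi)$.
\end{lemma}
\begin{proof}
Put $y=x+\xi$, so $y\equiv_\bK x$. Let $f$ be $\bK$-definable. If $f(x)\preceq\xi$ or $f(y)\preceq\xi$, then $f'\prec1$ on the cut by Lemma~\ref{lem:calculus}(1), so $f(y)-f(x)\prec\xi$. Since $f(x)\not\asymp\xi$, both $f(x)$ and $f(y)$ are then $\prec\xi$. Otherwise both are $\succ\xi$, and they have the same sign. In either case $f(x)<\xi$ if and only if $f(y)<\xi$.
\end{proof}

\section{Finitely generated factors}\label{sec:finite}

\subsection{Descent}
We first show that parameters which do not realize a cut are never needed to define a wim coordinate on it.

\begin{proposition}\label{prop:descent}
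Let $\bK\subseteq\bL$, and suppose that $\bL$ does not realize $\tp(y/\bK)$. If $y$ is $\lambda$-bounded wim-generated over $\bL$, then it is so over $\bK$.
\end{proposition}
\begin{proof}
The sides of $y$ over $\bK$ are cofinal in its sides over $\bL$, so $\lambda$ plays no role. A wim coordinate involves finitely many parameters. By Fact~\ref{fact}(2) and induction we may therefore assume $\bL=\bK\gen c$ with $c\notin\bK$. Let $z=\Phi(c,y)$ be wim over $\bL$, where $\Phi(s,t)$ is $\bK$-definable.

The types of $c$ and $y$ over $\bK$ determine their joint type. Hence each formula over $\bK$ satisfied by $(c,y)$ holds on a product $I\times J\ni(c,y)$ of open $\bK$-definable intervals. We may assume that $\Phi$ is $C^4$ and $\Phi_t>0$ on $I\times J$. For $s\in I$ define a function $X_s$ on $\Phi(s,J)$ by
\[X_s(\Phi(s,t))=\Phi_s(s,t),\qquad\text{so that}\qquad X_s'(\Phi(s,t))=\frac{\Phi_{st}(s,t)}{\Phi_t(s,t)}.\]
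Shrink the box so that $X_s''(\Phi(s,t))$ and $X_s'''(\Phi(s,t))$ have constant signs. After replacing $y$ and $\Phi(s,t)$ by $-y$ and $-\Phi(s,-t)$ if necessary, $|X_s''|$ is non-decreasing for all $s\in I$.

Choose $b_0<y<b_1<b_2<b_3$ in $\bK\cap J$ such that the functions $z_i(s)=\Phi(s,b_i)$ satisfy
\begin{equation}\label{eq:points}
z_1-z_0\le z_2-z_1\qquad\text{and}\qquad R:=\frac{z_2-z_1}{z_3-z_1}\le\frac18
\end{equation}
at $s=c$. This is possible because $z$ is wim over $\bL$ and $\bK$ is cofinal in both sides of $y$ over $\bL$: choose $b_3$, then $b_2$, and then $b_1$ and $b_0$. Shrink $I$ so that \eqref{eq:points} holds on $I$ and $R$ is monotone there.

We have $z_i'=X_s(z_i)$. The mean value theorem for second divided differences gives $\eta\in(z_1,z_3)$ with
\[\frac{R'}R=\frac{X_s(z_2)-X_s(z_1)}{z_2-z_1}-\frac{X_s(z_3)-X_s(z_1)}{z_3-z_1}=-(z_3-z_2)\frac{X_s''(\eta)}2.\]
Since $R(z_3-z_2)=(1-R)(z_2-z_1)$, it follows that $4|R'|\ge(z_1-z_0)|X_s''(z_1)|$.

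Fix $t\in[b_0,b_1]$ and put $g(s)=\Phi_t(s,t)/\Phi_t(s,b_0)$. Then
\[|g'/g|=|X_s'(\Phi(s,t))-X_s'(z_0)|\le(z_1-z_0)|X_s''(z_1)|\le4|R'|.\]
Take $c_0\in I\cap\bK$. By Lemma~\ref{lem:max}, $g(c_0)/g(c)\in[1/2,2]$.

Thus, with $\varphi=\Phi(c_0,-)$, the quotient $\varphi'(t)/\Phi_t(c,t)$ stays within a factor $2$ of a constant $\kappa$ on $[b_0,b_1]$. Consequently
\[\varphi(y)-\varphi(e)\asymp\kappa\,(z-\Phi(c,e))\qquad\text{for }e\in\bK\cap[b_0,b_1].\]
The valuations of the right side have no maximum. As $\varphi$ is a $\bK$-definable increasing bijection of $[b_0,b_1]$ onto an interval, $\varphi(y)$ is wim over $\bK$.
\end{proof}

\subsection{Exchange}

\begin{lemma}\label{lem:exchange}
Let $x$ be wim over $\bK$, and let $y\equiv_\bK x$ with $y\notin\bK\gen x$. Assume that $\bK\gen{x,y}$ has the same residue field as $\bK$. If $y$ is $\lambda$-bounded wim-generated over $\bK\gen x$, then $x$ is so over $\bK\gen y$.
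\end{lemma}
\begin{proof}
The elements of $\bK\gen x$ in the cut of $x$ over $\bK$ are the $g(x)$, where $g$ is a $\bK$-definable bijection of that cut. They approximate $y$ better than all other elements of $\bK\gen x$. By Lemma~\ref{lem:calculus}(1) we have $g'\sim1$, so
\[y-g(x)\sim g^{-1}(y)-x.\]
Hence $\val(y-\bK\gen x)$ and $\val(x-\bK\gen y)$ have a common non-empty final segment. This settles the case where $y$ is wim over $\bK\gen x$.

Otherwise $y$ has a $\bK\gen x$-best approximation $x_1=g(x)$. Lemma~\ref{lem:shift} applies to $x_1$ and $\xi=y-x_1$, giving $(x_1,\xi)\equiv_\bK(y,\xi)$. The resulting automorphism of $\bK\gen{x,y}$ carries $\bK\gen x$ onto $\bK\gen y$.
\end{proof}

\subsection{The factor theorem}

\begin{theorem}\label{thm:finite}
Let $\bF$ be $\lambda$-constructible over $\bE$ and $y\in\bF\setminus\bE$. Then $y$ is $\lambda$-bounded wim-generated over $\bE$, and $\bF$ is $\lambda$-constructible over $\bE\gen y$.
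\end{theorem}
\begin{proof}
Let $(x_j)_{j<\mu}$ be a construction of $\bF$ and put $\bE_j=\bE\gen{x_i:i<j}$. Take the least $j$ such that $\bE_{j+1}$ contains a realization $y_1$ of $\tp(y/\bE)$. Then $\bE_j\gen{y_1}=\bE_j\gen{x_j}$, and $\bE_j$ does not realize this type. By Proposition~\ref{prop:descent}, $y_1$ is $\lambda$-bounded wim-generated over $\bE$, and hence so is $y$.

For the second claim, let $m$ be such that $y\in\bE_{m+1}\setminus\bE_m$. Then $\bE_m\gen y=\bE_{m+1}$, so it suffices to show that $x_j$ is $\lambda$-bounded wim-generated over $\bE_j\gen y$ for each $j<m$.

If $\bE_j\gen y$ does not realize $\tp(x_j/\bE_j)$, this is Fact~\ref{fact}(2). Otherwise $\bE_j\gen y=\bE_j\gen{y_2}$ for some $y_2\equiv_{\bE_j}x_j$. By the first claim applied over $\bE_{j+1}$, the element $y_2$ is $\lambda$-bounded wim-generated over $\bE_j\gen{x_j}$. Now apply Lemma~\ref{lem:exchange}.
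\end{proof}

\begin{corollary}\label{cor:finite}
Theorem~\ref{A} holds. Moreover, finite tuples of $\bS_\lambda(\bE)$ with the same type over $\bE$ are conjugate under an automorphism over $\bE$.
\end{corollary}
\begin{proof}
Apply Theorem~\ref{thm:finite} successively to the terms of a finite tuple, or of a basis of order type $\omega$. The claims about $\bS_\lambda(\bE)$ then follow from Fact~\ref{fact}(4) over the base $\bE\gen{\bar a}$.
\end{proof}

\section{Prime extensions}\label{sec:prime}

Fix a constructible extension $\bF$ of $\bE$. All models in this section lie in $\bF$, so they have the same residue field. ``Finitely generated'' means finitely generated over $\bE$.

By Theorem~\ref{thm:finite}, an element has a wim coordinate over each finitely generated model not containing it. It can fail to have one over an infinite union, as the coordinates may keep changing. We begin by measuring these changes.

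\subsection{Depth}
Fix a model $\bC$ and $y\in\bF\setminus\bC$. For $f\in\bC\gen y\setminus\bC$ define the \emph{depth}
\[d(f)=\val\Big(\frac{df/dy}{f-c}\Big),\]
where $c$ is a $\bC$-best approximation of $f$. Put $d(f)=\infty$ if $f$ is wim over $\bC$. Replacing $y$ by another generator shifts all depths by the same amount.

\begin{lemma}\label{lem:compare}
Let $\bD\subseteq\bC$, let $u$ be a wim coordinate of $y$ over $\bD$, and let $f\in\bD\gen y\setminus\bD$. Then $d(f)\le d(u)$. The inequality is strict if and only if $\bD$ contains a $\bC$-best approximation of $f$.
\end{lemma}
\begin{proof}
We may take $y=u$.

Suppose first that $f$ is wim over $\bD$, so $\bD$ contains no $\bC$-best approximation of $f$. If $\bC$ does not realize $\tp(u/\bD)$, both depths are $\infty$. Otherwise it suffices to consider approximations $s\in\bC$ of $u$ in its cut over $\bD$, and their images $f(s)$. For these, $f-f(s)\sim f'\cdot(u-s)$ by Lemma~\ref{lem:calculus}(2). Hence $d(f)=d(u)$.

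In the remaining case we may translate $f$ by an element of $\bD$ so that $\val f\notin\val\bD$. Put $\rho=f/f'$ and use Lemma~\ref{lem:calculus}(3).

If $\val f\in\val\bC$, then $\bC$ meets $f+\co f$, so $\bD$ contains no $\bC$-best approximation of $f$. The function $f$ is a bijection from $\bC\cap(u+\co\rho)$ onto $\bC\cap(f+\co f)$, and on this set $f-f(s)\sim f'\cdot(u-s)$. Again $d(f)=d(u)$.

If $\val f\notin\val\bC$, then $0$ is a $\bC$-best approximation of $f$ and $d(f)=-\val\rho$. We may assume that $u$ has a $\bC$-best approximation $c$. Then $c\equiv_\bD u$, and we must show $\rho\prec u-c$. If $u-c\prec\rho$, then $f\sim f(c)\in\bC$, a contradiction. If $u-c\asymp\rho$, then $u-c\asymp\rho(c)\in\bC$ because $\rho'\prec1$, again a contradiction.
\end{proof}

For finitely generated $\bD\subseteq\bC$, put $d(\bD)=d(w)$, where $w$ is any wim coordinate of $y$ over $\bD$. By Lemma~\ref{lem:compare} this is well defined. For finitely generated $\bD\subseteq\bD'\subseteq\bC$, the same lemma gives
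\begin{equation}\label{eq:mono}
\begin{gathered}
d(\bD)\le d(\bD'),\text{ with strict inequality if and only if}\\
\bD'\text{ contains a $\bC$-best approximation of }w.
\end{gathered}
\end{equation}
The depth reached in one such step does not depend on the approximation chosen.

\begin{lemma}\label{lem:step}
Let $w$ be a wim coordinate of $y$ over a finitely generated $\bD\subseteq\bC$. If $c_1$ and $c_2$ are $\bC$-best approximations of $w$, then $d(\bD\gen{c_1})=d(\bD\gen{c_2})$.
\end{lemma}
\begin{proof}
Assume $w>c_1$ and $\eta:=|c_1-c_2|>0$. We have $c_1\equiv_\bD w$, $\val(w-c_1)\notin\val\bC$ and $\eta\prec w-c_1$. Let $p(s,t)=\tp(c_1,w/\bD)$. Lemma~\ref{lem:shift} shows that $\val(w-c_1)\notin\val\bD\gen w$. Therefore
\begin{equation}\label{eq:move}
(s,t)\models p,\quad s'<t,\quad t-s'\asymp t-s\quad\Longrightarrow\quad(s',t)\models p.
\end{equation}
In particular $(c_2,w)\models p$. So there is a $\bD$-definable $\Phi$ such that $u_i=\Phi(c_i,w)$ is a wim coordinate of $y$ over $\bD\gen{c_i}$ for $i=1,2$.

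Put $\Gamma=\Phi_{tt}/\Phi_t$. The last formula of Lemma~\ref{lem:calculus}(3), applied to $u_1$ and $w-c_1$, gives $|\Gamma|\le2/(t-s)$ on realizations of $p$. By \eqref{eq:move} we may use this bound at $s\pm(t-s)/2$ as well. Since $\Gamma_s$ is monotone in $s$, it lies between the two resulting difference quotients. Hence $|\Gamma_s|\le12/(t-s)^2$ on realizations of $p$.

Let $P_i=\{t:(c_i,t)\models p\}$, $t_0=c_1+100\eta$ and $P=P_1^{\ge t_0}$. By \eqref{eq:move}, $P=P_2^{\ge t_0}$. This set is convex and contains $w$. For $t\in P$ we have $(s,t)\models p$ for all $s$ between $c_1$ and $c_2$, so
\[|\Gamma(c_1,t)-\Gamma(c_2,t)|\le\frac{48\eta}{(t-c_1)^2}.\]
Apply Lemma~\ref{lem:max} with $h(t)=48\eta/(t-c_1)$. It shows that $|\Phi_t(c_1,t)/\Phi_t(c_2,t)|$ varies by at most a factor $2$ on $P$. Hence
\begin{equation}\label{eq:same}
\frac{u_1-\Phi(c_1,t)}{du_1/dy}\asymp\frac{u_2-\Phi(c_2,t)}{du_2/dy}\qquad\text{for }t\in P\cap\bC.
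\end{equation}

If $t\in P_i\cap\bC$ and $t<t_0$, then $t_0\in P\cap\bC$, and $t_0$ lies between $t$ and $w$. So if $P\cap\bC=\emptyset$, neither $P_i$ meets $\bC$, and both $u_i$ are wim over $\bC$ by Fact~\ref{fact}(2). Otherwise the values $\val(u_i-\Phi(c_i,t))$ with $t\in P\cap\bC$ are cofinal in $\val(u_i-\bC)$, and \eqref{eq:same} gives $d(u_1)=d(u_2)$.
\end{proof}

\begin{definition}
Let $\bB\subseteq\bC$ and $y\notin\bC$. We say that $y$ is \emph{$\bB$-free from $\bC$} if it is not wim-generated over $\bB$ and $\val\bB\gen y\cap\val\bC=\val\bB$.
\end{definition}

\begin{lemma}\label{lem:free}
The following are equivalent.
\begin{enumerate}
\item $y$ is $\bB$-free from $\bC$.
\item For cofinally many finitely generated $\bD\subseteq\bB$, some wim coordinate of $y$ over $\bD$ has a $\bC$-best approximation in $\bB$.
\item The set of depths $d(\bD)$, for finitely generated $\bD\subseteq\bB$, has no maximum.
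\end{enumerate}
\end{lemma}
\begin{proof}
Assume (1). A wim coordinate $w$ over $\bD$ has a $\bB$-best approximation $c$. Then $\val(w-c)$ lies outside $\val\bB$, hence outside $\val\bC$. This gives (2), and (2) implies (3) by \eqref{eq:mono}.

Assume (3) and let $f\in\bB\gen y\setminus\bB$. By Lemma~\ref{lem:compare} there is a finitely generated $\bD\subseteq\bB$ with $f\in\bD\gen y$ and $d(f)<d(\bD)$. By the same lemma, $\bD$ contains a $\bC$-best approximation of $f$. So $f$ is not wim over $\bB$. If moreover $\val f\notin\val\bB$, then $0$ is $\bB$-best, hence $\bC$-best, and so $\val f\notin\val\bC$.
\end{proof}

\begin{proposition}\label{prop:base}
If $y$ is $\bB$-free from $\bC$ and $\bB\subseteq\bB'\subseteq\bC$, then $y$ is $\bB'$-free from $\bC$. In particular, $y$ is not wim-generated over $\bC$.
\end{proposition}
\begin{proof}
By Lemma~\ref{lem:free} it suffices to prove the following for each $k$. For every finitely generated $\bD_0\subseteq\bB$ and every $\bar c\in\bC^k$, there is a finitely generated $\bD_1\subseteq\bB$ with $d(\bD_0\gen{\bar c})<d(\bD_1)$.

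For $k=0$ this is Lemma~\ref{lem:free}(3). Assume it for $k$. Put $\bD=\bD_0\gen{\bar c}$, let $w$ be a wim coordinate of $y$ over $\bD$, and let $c\in\bC$. Choose a finitely generated $\bD_1$ with $\bD_0\subseteq\bD_1\subseteq\bB$ and $d(\bD)<d(\bD_1)$. By \eqref{eq:mono}, $\bD_1\gen{\bar c}$ contains a $\bC$-best approximation $e$ of $w$.

If $\bD\gen c$ contains no such approximation, then $d(\bD\gen c)=d(\bD)<d(\bD_1)$. If it contains one, say $e'$, then $\bD\gen c=\bD\gen{e'}$, and Lemma~\ref{lem:step} gives
\[d(\bD\gen c)=d(\bD\gen e)\le d(\bD_1\gen{\bar c}).\]
The induction hypothesis for $\bD_1$ and $\bar c$ completes the proof.
\end{proof}

\subsection{Reflection}
Below, $N$ is an elementary submodel of $H(\chi)$ for a large regular $\chi$. We assume that $N$ contains, as elements, the structures and sequences under discussion. For a model $\bK\in N$ put $\bK_N=\bE\gen{\bK\cap N}$.

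\begin{lemma}\label{lem:closed}
Let $\lambda\in N$ be regular and suppose that $N\cap\lambda$ is an initial segment of $\lambda$. If $\bF$ is $\lambda$-constructible over $\bE$, then it is $\lambda$-constructible over $\bF_N$.
\end{lemma}
\begin{proof}
Take a construction $(x_j)_{j<\mu}\in N$, with stages $\bE_j$, and put $I=N\cap\mu$. Then $\bF_N=\bE\gen{x_i:i\in I}$. For $k\in I$, both sides of $x_k$ over $\bE_k$ have cofinal subsets of size $<\lambda$ that are elements of $N$, and hence subsets of $N$. They are therefore contained in $\bE\gen{x_i:i\in I,\ i<k}$.

Fix $j\notin I$ and put $\bM_k=\bE_j\gen{x_i:i\in I,\ j<i<k}$ for $k>j$. We claim that no $\bM_k$ realizes $\tp(x_j/\bE_j)$. Otherwise it is first realized in $\bM_k\gen{x_k}$ for some $k\in I$ with $k>j$. Then $\bM_k\gen{x_k}$ realizes $\tp(x_j/\bM_k)$, so $\bM_k\gen{x_j}\subseteq\bE_k$ realizes $\tp(x_k/\bM_k)$. This is impossible, since $\bM_k$ is cofinal in both sides of $x_k$ over $\bE_k$.

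By Fact~\ref{fact}(2), $(x_j)_{j\notin I}$ is a $\lambda$-bounded construction of $\bF$ over $\bF_N$.
\end{proof}

\begin{proposition}\label{prop:reflect}
Let $\bE\subseteq\bK\subseteq\bF$, and suppose that $\bF$ is constructible over $\bF_N$. For every finite tuple $\bar a$ in $\bK$, every $y\in\bK\setminus\bK_N\gen{\bar a}$ is wim-generated over $\bK_N\gen{\bar a}$.
\end{proposition}
\begin{proof}
Call $\bB$ \emph{admissible} if $\bB=\bE\gen Z$ with $\bK\cap N\subseteq Z\subseteq\bF\cap N$.

\smallskip
\emph{Claim.} Let $\bB=\bE\gen Z$ be admissible and $x\in(\bF\cap N)\setminus\bB$. If $x$ is not wim-generated over $\bB$, then $x$ is $\bB$-free from $\bK\gen Z$.

If $x\in\bK\gen{\bar z}$ with $\bar z$ a finite tuple from $Z$, elementarity gives $x\in\bK_N\gen{\bar z}\subseteq\bB$. So $x\notin\bK\gen Z$.

Given a finite $\bar z$ from $Z$, choose in $N$ a wim coordinate $w$ of $x$ over $\bE\gen{\bar z}$. It has a $\bB$-best approximation in some $\bE\gen{\bar z'}$ with $\bar z'$ from $Z$. By elementarity we may choose this approximation $c$ in $N$. A better approximation in $\bK\gen Z$ would lie in some $\bK\gen{\bar z''}$ with $\bar z''$ from $Z$. By elementarity there would then be a better one in $\bK_N\gen{\bar z''}\subseteq\bB$. So $c$ is $\bK\gen Z$-best, and Lemma~\ref{lem:free} proves the claim.

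\smallskip
We now prove the proposition with any admissible $\bB$ in place of $\bK_N$, by induction on the length of $\bar a$. The induction hypothesis implies that $\bB\gen{\bar a}$ is constructible over $\bB$ for every admissible $\bB$.

Suppose that $y\in\bK\setminus\bB\gen{\bar a}$ is not wim-generated over $\bB\gen{\bar a}$. Enumerate $\bF\cap N$ as $(x_i)_{i<\nu}$, and put
\[\bB_i=\bB\gen{x_j:j<i},\qquad\bM_i=\bB_i\gen{\bar a}.\]
We show by induction on $i\le\nu$ that $y$ is $\bM_0$-free from $\bM_i$. For $i=\nu$, Proposition~\ref{prop:base} then says that $y\notin\bF_N\gen{\bar a}$ is not wim-generated over $\bF_N\gen{\bar a}$. This contradicts Theorem~\ref{A} over $\bF_N$.

The initial and limit steps are immediate. Assume the assertion for $i$. Then $y$ is not wim-generated over $\bM_i$, so $\val\bM_i\gen y\ne\val\bM_i$. It therefore suffices to prove
\[\val\bM_i\gen y\cap\val\bM_i\gen{x_i}=\val\bM_i.\]
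Suppose that $\gamma\notin\val\bM_i$ lies in the intersection. Positive elements of value $\gamma$ have the same type over $\bM_i$, so $\bM_i\gen y\cong\bM_i\gen{x_i}$ over $\bM_i$. Hence $x_i\notin\bM_i$, and $x_i$ is not wim-generated over $\bM_i$.

It follows that $x_i$ is not wim-generated over $\bB_i$. Indeed, otherwise $\bB_{i+1}\gen{\bar a}$ would be constructible over $\bB_i$, and Theorem~\ref{A} would make $x_i$ wim-generated over $\bB_i\gen{\bar a}$.

By the claim and Proposition~\ref{prop:base}, $x_i$ is $\bM_i$-free from $\bK\gen{\bB_i}$. But $\bM_i\gen y\subseteq\bK\gen{\bB_i}$, so the value $\gamma$ contradicts this.
\end{proof}

\subsection{Uniqueness of prime extensions}
Call a model \emph{$\lambda$-short} if it has no strictly monotone sequence of length $\lambda^+$.

\begin{theorem}\label{thm:sub}
Let $\lambda$ be regular and uncountable, and assume that $\lambda=\aleph_1$ or that $T$ is power-bounded. Let $\bF$ be $\lambda$-constructible over $\bE$, and let $Y\subseteq\bF$ be independent over $\bE$. If $|Y|\le\lambda$ or $\bF$ is $\lambda$-short, then $Y$ has a well-ordering in which each element is $\lambda$-bounded wim-generated over $\bE$ and its predecessors.
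\end{theorem}
\begin{proof}
Put $\bK=\bE\gen Y$ and $\kappa=|Y|$. If $Y\in N$, then $\bK_N=\bE\gen{Y\cap N}$.

Suppose first that $\kappa\le\lambda$. A model $\bL\subseteq\bF$ of dimension $<\lambda$ over $\bE$ is a union of fewer than $\lambda$ finitely generated models. By Theorem~\ref{A} and regularity, both sides of any $y\in\bF\setminus\bL$ over $\bL$ have cofinality $<\lambda$. So $\lambda$-boundedness is automatic for well-orderings of type $\le\lambda$.

If $T$ is power-bounded, any such well-ordering works by Fact~\ref{fact}(5). If $\lambda=\aleph_1$, take a continuous chain $(N_\alpha)_{\alpha<\omega_1}$ of countable elementary submodels that have $Y$ as an element and cover $Y$. List $Y\cap N_0$ first, and then each $Y\cap(N_{\alpha+1}\setminus N_\alpha)$ in turn, using order type $\le\omega$ for each block. Theorem~\ref{A} handles the first block. Lemma~\ref{lem:closed} and Proposition~\ref{prop:reflect} handle the others.

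Now let $\kappa>\lambda$, so that $\bF$ is $\lambda$-short. We argue by induction on $\kappa$, for all bases $\bE$ at once. Take a continuous chain $(N_\alpha)_{\alpha<\kappa}$ of elementary submodels of size $<\kappa$ that cover $Y$, with $(\lambda+1)\cup\{Y\}\subseteq N_0$. The induction hypothesis orders $Y\cap N_0$. Fix $\alpha$ and put
\[N=N_\alpha,\qquad\bL=\bK_N,\qquad\bA=\bF_N,\qquad Y'=Y\cap(N_{\alpha+1}\setminus N).\]
It remains to order $Y'$ over $\bL$.

Let $x$ and the finite tuple $\bar z$ come from $\bF\cap N$. If $x\in\bK\gen{\bar z}$, then $x\in\bL\gen{\bar z}$ by elementarity. Otherwise both sides of $x$ over $\bK\gen{\bar z}$ have cofinality $\le\lambda$. They therefore have cofinal subsets contained in $N$, and hence in $\bL\gen{\bar z}$. In either case $\tp(x/\bL\gen{\bar z})$ implies $\tp(x/\bK\gen{\bar z})$.

By induction on the length of tuples, $\tp(\bA/\bL)$ and $\tp(\bK/\bL)$ determine the joint type of $\bA$ and $\bK$ over $\bL$. So whenever $\bL\subseteq\bM\subseteq\bK$ and $y\in\bK\setminus\bM$, the type $\tp(y/\bM)$ has a unique extension to $\bM\gen\bA$. In particular it is not realized there, and $Y'$ is independent over $\bA$.

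By Lemma~\ref{lem:closed}, $\bF$ is $\lambda$-constructible over $\bA$. The induction hypothesis over $\bA$ enumerates $Y'$ as $(y_i)$, with each $y_i$ $\lambda$-bounded wim-generated over $\bA\gen{y_j:j<i}$. By Proposition~\ref{prop:descent}, the same holds over $\bL\gen{y_j:j<i}$.
\end{proof}

\begin{lemma}\label{lem:short}
Let $\lambda$ be regular and let $\bF$ be $\lambda$-constructible over $\bE$. If every finitely generated submodel of $\bF$ is $\lambda$-short, then so is $\bF$. This applies in particular when $|\bE|+|T|\le\lambda$.
\end{lemma}
\begin{proof}
Suppose that $(a_\xi)_{\xi<\lambda^+}$ is strictly increasing. Choose $N\supseteq\lambda+1$ of size $\lambda$ such that $\delta=N\cap\lambda^+$ has cofinality $\lambda$. By Lemma~\ref{lem:closed} and Theorem~\ref{thm:finite}, either $a_\delta\in\bF_N$ or $\bF_N^{<a_\delta}$ has cofinality $<\lambda$. In both cases some $e\in\bF_N$ satisfies $a_\xi<e\le a_\delta$ for all $\xi<\delta$.

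Now $e$ lies in a finitely generated model $\bD\in N$. As $\bD$ is $\lambda$-short, the sets $\bD^{<a_\xi}$ are constant from some $\xi_0$ on, and we may take $\xi_0\in N$. This contradicts $a_{\xi_0}<e<a_{\delta+1}$.
\end{proof}

\begin{corollary}\label{cor:prime}
Theorem~\ref{B} holds.
\end{corollary}
\begin{proof}
For the first assertion, apply Theorem~\ref{thm:sub} to a basis of $\bK$. A prime $\lambda$-spherically complete extension embeds in $\bS_\lambda(\bE)$. If the latter is $\lambda$-short, the prime extension is therefore $\lambda$-constructible, and Fact~\ref{fact}(4) applies. Lemma~\ref{lem:short} covers the case $|\bE|+|T|\le\lambda$.
\end{proof}

\section{Counterexamples}\label{sec:counter}

\subsection{The exponential case}
Assume in this subsection that $T$ defines an exponential with $\exp'=\exp$. By Miller's dichotomy \cite{Mil}, this is the case whenever $T$ is not power-bounded. We need wim types at prescribed scales.

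\begin{lemma}\label{lem:KKS}
Let $\bM$ be a model and $B\in\bM^{>\cO}$. There is $w$ wim over $\bM$ such that $\cO<w<B$ and $\Br(w/\bM)$ meets $\bM^{>\cO}$.
\end{lemma}
\begin{proof}
Put $\ell_0=(B/2)^{1/2}$ and $\ell_{n+1}=(\log\ell_n)/4$, so that $\cO<\ell_n\le\ell_0$. We try to define $s^n_\alpha\in\bM$ for all $n<\omega$ simultaneously, by recursion on the ordinal $\alpha$:
\[s^n_0=0,\qquad m^n_\alpha=\ell_n\exp(-s^{n+1}_\alpha),\qquad s^n_{\alpha+1}=s^n_\alpha+m^n_\alpha.\]
At a limit $\alpha$, let $s^n_\alpha$ be a pseudolimit of $(s^n_\beta)_{\beta<\alpha}$.

We check by induction that, for all $n$ and all $\beta<\alpha$,
\[s^n_\alpha-s^n_\beta\sim m^n_\beta,\qquad\cO<m^n_\alpha\prec m^n_\beta.\]
The first relation at $\alpha$ follows from the relations at earlier stages. For $\beta=0$ it gives $s^{n+1}_\alpha\sim\ell_{n+1}$, so $m^n_\alpha\ge\ell_n^{1/2}>\cO$. It also gives $s^{n+1}_\alpha-s^{n+1}_\beta>\cO$, whence $m^n_\alpha\prec m^n_\beta$.

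Since $\bM$ is a set, the recursion must stop. So for some $n$ and some limit $\alpha$, the pseudo-Cauchy sequence $(s^n_\beta)_{\beta<\alpha}$ has no pseudolimit in $\bM$. A pseudolimit $w_0\in\bU$ is wim over $\bM$, with $w_0\sim\ell_n$ and $1\in\Br(w_0/\bM)$. Take $w=\ell_0w_0$.
\end{proof}

\begin{theorem}\label{thm:upper}
Theorem~\ref{C}(1) holds.
\end{theorem}
\begin{proof}
Put $\bK_0=\bE$. By Lemma~\ref{lem:KKS} we can recursively choose:
\begin{itemize}
\item a wim type $p_n$ over $\bK_n$, and $B_n\in\bK_n^{>\cO}$ in its breadth;
\item a realization $c_n$ of $p_n$, putting $\bK_{n+1}=\bK_n\gen{c_n}$;
\end{itemize}
in such a way that realizations of $p_{n+1}$ lie between $\cO$ and $\log B_n$. All these models have size $<\lambda$, so $\bK=\bigcup_n\bK_n$ is $\lambda$-constructible over $\bE$.

If $w\models p_{n+1}$, then $c_n+\exp w\models p_n$. By compactness there are $w_n\models p_n$ such that
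\[w_n=c_n+\exp w_{n+1}\qquad\text{for all }n.\]
Put $b=w_0$ and $\bF=\bK\gen b$. Then $\bK_n\gen b=\bK_n\gen{w_n}$ for every $n$, so $b\notin\bK$.

The model $\bK_{n+1}\gen b=\bK_n\gen{c_n,w_{n+1}}$ is $\lambda$-constructible over $\bK_n$. By Theorem~\ref{thm:finite} it is also $\lambda$-constructible over $\bK_n\gen b$. Since $b$ is $\lambda$-bounded wim over $\bE$, it follows that $\bF$ is $\lambda$-constructible over $\bE$.

We claim that $w_n\notin\bK+\cO$ for every $n$. Suppose $w_n-e\in\cO$ with $e\in\bK_m$ and $m\ge n$. If $m>n$, then $e-c_n\sim\exp w_{n+1}$, so $w_{n+1}-\log(e-c_n)\in\cO$. Iterating, we reach $w_m\in\bK_m+\cO$. This is impossible because $\cO\subseteq\Br(w_m/\bK_m)$.

Hence $\val(w_n-c_n)=\val(\exp w_{n+1})\notin\val\bK$, so no $w_n$ is wim over $\bK$. Apply Lemma~\ref{lem:compare} with $\bC=\bK$, $\bD=\bK_n$ and $u=w_n$. It shows that every element of $\bK_n\gen b\setminus\bK_n$ has finite depth. So $b$ is not wim-generated over $\bK$, and $\bF$ is not constructible over $\bK$.

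Finally, $\bS_\lambda(\bK)$ embeds in $\bS_\lambda(\bF)$ over $\bK$. Its image omits $b$, by Theorem~\ref{thm:finite}. Both fields are isomorphic to $\bS_\lambda(\bE)$ over $\bE$, by Fact~\ref{fact}(4).
\end{proof}

\subsection{Non-isomorphic prime extensions}
Here $T$ is again arbitrary.

\begin{theorem}\label{thm:nonunique}
For every uncountable $\lambda$ there are a model $\bE$ of $T_\convex$ and a $\lambda$-spherically complete $\bK$, with $\bE\subseteq\bK\subseteq\bS_\lambda(\bE)$, which is not $\lambda$-constructible over $\bE$. Thus $\bK$ is prime but is not isomorphic to $\bS_\lambda(\bE)$ over $\bE$.
\end{theorem}
\begin{proof}
For singular $\lambda$, the notions involved are the same for $\lambda$ and $\lambda^+$. So assume that $\lambda$ is regular. Choose a cardinal $\mu\ge\lambda^++|T|$ of cofinality $\omega$, and a model $k$ of $T$ of size $\mu$. Put
\[\bE=k\gen{e_\alpha:\alpha<\lambda^+},\qquad\text{where }e_\alpha>k\gen{e_\beta:\beta<\alpha},\]
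and let $\cO_\bE$ be the convex hull of $k$. Then $\bE$ has size $\mu$ and cofinality $\lambda^+$, and it is cofinal in $\bS=\bS_\lambda(\bE)$.

For each sequence $(a_n)$ in $k^{\ne0}$, the partial sums of $\sum a_ne_0^{-n}$ have a pseudolimit in $\bS$. Distinct sequences give distinct pseudolimits. Hence $|\bS|\ge\mu^{\aleph_0}>\mu$, and so $\dim(\bS/\bE)>\lambda^+$.

Choose $x$ and $g_\alpha$ ($\alpha<\lambda^+$) in $\bS$, independent over $\bE$. After scaling by elements of $\bE$ we may assume $|g_\alpha|<1/e_\alpha$. Put
\[y_\alpha=x+g_\alpha,\qquad\bK_0=\bE\gen{y_\alpha:\alpha<\lambda^+}.\]
Then $x\notin\bK_0$, and $x$ is wim over $\bK_0$ with cofinality $\lambda^+$. Let $\bK\subseteq\bS$ be the image of an embedding of $\bS_\lambda(\bK_0)$ over $\bK_0$. By Theorem~\ref{thm:finite}, $x\notin\bK$.

Suppose that $\bK$ is $\lambda$-constructible over $\bE$. Choose $N\supseteq\lambda+1$ of size $\lambda$, containing all these objects, such that $\delta=N\cap\lambda^+$ has cofinality $\lambda$.

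Let $\bar z$ be a finite tuple in $\bK\cap N$. By Theorem~\ref{A} for $\bS$, both sides of $x$ over $\bE\gen{\bar z}$ have cofinality $<\lambda$. So there is $\alpha<\lambda^+$ with $|x-c|>1/e_\alpha$ for all $c\in\bE\gen{\bar z}$. By elementarity we may take $\alpha<\delta$. On the other hand, for $\alpha<\delta$ we have $y_\alpha\in\bK_N$ and $|x-y_\alpha|<1/e_\alpha$.

It follows that $x$ is wim over $\bK_N$ with cofinality $\lambda$, and that $y_\delta\equiv_{\bK_N}x$. But $y_\delta\in\bK$, and $\bK$ is $\lambda$-constructible over $\bK_N$ by Lemma~\ref{lem:closed}. This contradicts Theorem~\ref{thm:finite}.
\end{proof}

\subsection{Remaining questions}\label{ssec:questions}
For exponential $T$, the proof of Theorem~\ref{thm:sub} uses $\lambda=\aleph_1$ only in dimension $\le\lambda$. There it needs Lemma~\ref{lem:closed} for countable $N$, whose proof requires every step of the construction to have countable support. We do not know how to avoid this, and we leave the following open.

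\begin{question}
Let $T$ be exponential.
\begin{enumerate}
\item If $\lambda>\aleph_1$ is regular and $|\bE|+|T|\le\lambda$, is every prime $\lambda$-spherically complete extension of $\bE$ isomorphic to $\bS_\lambda(\bE)$?
\item Is every intermediate field of a constructible extension constructible over the base, when no bound on cofinalities is imposed? Is this so at least under the hypothesis of \textup{(1w)}?
\end{enumerate}
\end{question}

\end{document}
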